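\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Rigidity of entire self-shrinking solutions]
{A short proof of the rigidity of entire self-shrinking solutions
to Lagrangian mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every entire classical convex solution of
\[
\det D^{2}u=\exp\Big\{n\Big(-u+\frac12\,x\cdot Du\Big)\Big\}
\]
is a quadratic polynomial. This was proved by Huang and Wang under a lower
bound on the Hessian at infinity, and by Ding and Xin in general. A change of
variables shows that $u$ is proper. The product of $u$ and its Legendre
transform is then a barrier, and the maximum principle finishes the proof.
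No growth rate of $u$ or of its derivatives is assumed or estimated.
\end{abstract}

\maketitle

\section{Introduction}

A Bernstein type theorem asserts that an elliptic equation has no entire
solutions other than the obvious ones. For the Monge-Amp\`ere equation
$\det D^2u=1$, the work of K. J\"orgens \cite{J}, E. Calabi \cite{C} and
A.V. Pogorelov \cite{P} shows that the entire convex solutions are quadratic.
This note concerns the same question for the equation
\begin{equation}\label{MA}
\det D^{2}u=\exp\Big\{n\Big(-u+\frac12\,x\cdot Du\Big)\Big\},
\qquad x\in\R^n .
\end{equation}
If $u$ is a convex solution of \eqref{MA}, then $U(x,t)=-t\,u(x/\sqrt{-t})$
solves the logarithmic Monge-Amp\`ere flow
\begin{equation}\label{flow}
\partial_tU=\frac1n\ln\det D^2U
\end{equation}
for $t<0$, and the graph of $Du$ is a self-shrinker of Lagrangian mean
curvature flow in pseudo-Euclidean space (cf.\ \cite{H}, \cite{HW}).

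R.L. Huang and Z.Z. Wang \cite[Theorem 1.5]{HW} proved that a strictly convex
$C^2$ solution of \eqref{MA} is quadratic, provided that the least eigenvalue
$\mu(x)$ of $D^2u(x)$ satisfies
\begin{equation}\label{cond}
\liminf_{|x|\to\infty}|x|^2\mu(x)>\frac{2(n-1)}{n}.
\end{equation}
They combined a Hessian estimate with decay estimates for \eqref{flow}.
Under a condition of the same kind, A. Chau, J.Y. Chen and Y. Yuan \cite{CCY}
used a radial barrier to show that the \emph{phase}
\[
\phi=\frac12\,x\cdot Du-u
\]
is constant, from which the conclusion follows at once. Q. Ding and Y.L. Xin
\cite{DX} removed the condition. We shall prove the result in their
unconditional form.

\begin{theorem}\label{main}
Let $n\ge1$ and let $u\in C^2(\R^n)$ be a convex solution of \eqref{MA}. Then
\begin{equation}\label{quad}
u(x)=u(0)+\frac12\langle x,Ax\rangle ,
\end{equation}
where $A$ is a positive definite symmetric matrix with $\det A=e^{-nu(0)}$.
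\end{theorem}

The proof in \cite{DX} first shows that $u$ is proper. This takes several
pages, and goes through the asymptotic slopes of $u$ and measure estimates
for its Hessian on slices of a cylinder. A weighted integral estimate then
shows that $\phi$ is constant. W.L. Wang \cite{W} later gave a pointwise
proof, which also covers Hessian quotient equations. He bounds the growth of
$u$, $|Du|$ and $u^-$ in four lemmas, starting from a differential inequality
for spherical means. With these bounds he verifies a barrier of the form
\[
v\ln(\hat u+M)+K(\hat u+M),\qquad \hat u=u-Du(0)\cdot x,
\]
where $v$ is $x\cdot Du-u$ plus a constant. For recent work on related
equations, see Y.Y. Pan and W.L. Wang \cite{PW}.

Our proof replaces all of these estimates by two observations. First, the
substitution $y=Du(x)$ shows that $e^{-nu/2}$ is integrable, so $u$ is proper.
Second, the plain product $uv$ is a barrier, because the linearized operator
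applied to it is an explicit quadratic polynomial in $x\cdot Du$ with negative
leading coefficient. Condition \eqref{cond} plays no role, and all dimensions
are treated together. The only results we quote for the proof are interior
regularity and the strong maximum principle.

\begin{rem}\rm
What is offered here is the proof, not the statement. The equation for $\phi$
and the barrier scheme of Section 2 come from \cite{CCY}. The plan of proving
properness first comes from \cite{DX}, where the second identity in
\eqref{two} also enters the integral estimate. The function $v$, the first
identity in \eqref{two}, and the idea of a barrier containing $v$ as a factor
come from \cite{W}. The substitution $y=Du(x)$ is standard in work on the
functional Blaschke-Santal\'o inequality \cite[Section 2]{CF}. Up to
normalization, \eqref{MA} is the Euler-Lagrange equation of that inequality;
see \cite{CKLR} and its references for uniqueness results in that setting,
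where integrability is given from the start. We have not found in earlier
work the proof of properness in Lemma \ref{proper} or the barrier $uv$ of
Lemma \ref{barrier}.
\end{rem}

In Euclidean space, the equation for a Lagrangian self-shrinker is
\begin{equation}\label{SL}
\sum_{i=1}^n\arctan\lambda_i=-u+\frac12\,x\cdot Du,\qquad x\in\R^n,
\end{equation}
where $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $D^2u$. Rigidity was
proved in \cite[Theorems 1.7 and 1.8]{HW} when $|\lambda_i|\le1$, and when $u$
is convex or concave. Both cases are contained in the next theorem, which is
due to Chau, Chen and Yuan \cite{CCY}. We include their argument, since it
takes only a few more lines.

\begin{theorem}\label{euc}
Every solution $u\in C^2(\R^n)$ of \eqref{SL} has the form \eqref{quad} for
some symmetric matrix $A$.
\end{theorem}

In Section 2 we reduce both theorems to finding a barrier. Section 3 contains
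the two observations above and the proof of Theorem \ref{main}. In Section 4
we prove Theorem \ref{euc}.

\section{The maximum principle for the phase}

Subscripts on functions denote partial derivatives, and repeated indices are
summed. Let $u\in C^2(\R^n)$ solve
\begin{equation}\label{gen}
F(D^2u)=\phi,\qquad \phi=\frac12\,x\cdot Du-u .
\end{equation}
Here $F$ is smooth on an open set of symmetric matrices containing the values
of $D^2u$, and we assume that the matrix
$a^{ij}=\frac{\partial F}{\partial u_{ij}}(D^2u)$ is positive definite at every
point. Put
\[
L=a^{ij}\partial_i\partial_j-\frac12\,x\cdot D .
\]
We use two facts from \cite{GT}.
\begin{itemize}
\item[(a)] A $C^2$ solution of a smooth equation $G(x,u,Du,D^2u)=0$ which is
elliptic at that solution is smooth \cite[Lemma 17.16]{GT}.
\item[(b)] Let $L$ be a uniformly elliptic operator on a ball, with bounded
coefficients and no zeroth order term. A $C^2$ solution of $Lf=0$ with an
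interior maximum is constant \cite[Theorem 3.5]{GT}.
\end{itemize}

By (a), $u$ is smooth. Differentiating the first equation in \eqref{gen} gives
$\phi_k=a^{ij}u_{ijk}$, and differentiating the second gives
\begin{equation}\label{dphi}
2\phi_i=x_ku_{ik}-u_i,\qquad 2\phi_{ij}=x_ku_{ijk}.
\end{equation}
Hence $a^{ij}\phi_{ij}=\frac12x_k\phi_k$, that is,
\begin{equation}\label{Lphi}
L\phi=0 .
\end{equation}

The following lemma is the argument of \cite{CCY}, phrased in terms of maximum
points as in \cite{PW}.

\begin{lemma}\label{mp}
Suppose that there is a function $W\in C^2(\R^n)$ such that
\begin{itemize}
\item[(i)] $LW<0$ outside some closed ball $B$;
\item[(ii)] for each $\epsilon>0$, $\phi-\epsilon W\to-\infty$ as
$|x|\to\infty$.
\end{itemize}
Then $u$ has the form \eqref{quad} with $A=D^2u(0)$.
\end{lemma}

\begin{proof}
By (ii), $\phi-\epsilon W$ attains its maximum over $\R^n$. At a maximum point,
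$0\ge L(\phi-\epsilon W)=-\epsilon LW$, so by (i) that point lies in $B$. Thus
\[
\phi(x)-\epsilon W(x)\le\max_B\phi+\epsilon\max_B|W|,\qquad x\in\R^n .
\]
Letting $\epsilon\to0$, we see that $\phi$ attains its global maximum in $B$.
By \eqref{Lphi} and (b), applied on arbitrarily large balls, $\phi$ is
constant. Now \eqref{dphi} gives $Du(0)=0$ and $x\cdot Du_{ij}=0$. So $D^2u$ is
constant along each ray from the origin, and $D^2u\equiv D^2u(0)$.
\end{proof}

\section{Self-shrinking solutions in pseudo-Euclidean space}

Let $u$ be as in Theorem \ref{main}. Since $u$ is convex and $\det D^2u>0$, we
have $D^2u>0$. So \eqref{MA} is the case $F=\frac1n\ln\det$ of \eqref{gen}, and
\[
L=\frac1n\,u^{ij}\partial_i\partial_j-\frac12\,x\cdot D,
\qquad [u^{ij}]=[u_{ij}]^{-1}.
\]
Convexity will be used through the inequality
\begin{equation}\label{cvx}
x\cdot Du(x)-u(x)\ge z\cdot Du(x)-u(z),\qquad x,z\in\R^n .
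\end{equation}

\begin{lemma}\label{proper}
$u(x)\to+\infty$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Let $M=\max_{|z|=1}u(z)$. Maximizing over $|z|=1$ in \eqref{cvx} gives
$x\cdot Du-u\ge|Du|-M$. Therefore, by \eqref{MA},
\[
e^{-\frac n2u}=e^{-\frac n2(x\cdot Du-u)}\det D^2u
\le e^{-\frac n2(|Du|-M)}\det D^2u .
\]
The map $Du$ is injective because $D^2u>0$, so the substitution $y=Du(x)$
yields
\[
\int_{\R^n}e^{-\frac n2u}\,dx\le\int_{\R^n}e^{-\frac n2(|y|-M)}\,dy<\infty .
\]
Hence, for each $s>u(0)$, the convex set $\{u<s\}$ has finite volume. It
contains a ball about the origin, and the convex hull of this ball and a
point $x$ has volume at least a fixed positive multiple of $|x|$. So
$\{u<s\}$ is bounded.
\end{proof}

Now set
\[
c=u(0)+1,\qquad \rho=x\cdot Du,\qquad v=\rho-u+c=2\phi+u+c .
\]
Up to the constant $c$, the function $v$ is the Legendre transform of $u$
evaluated at $Du(x)$. Taking $z=0$ in \eqref{cvx}, we get
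\begin{equation}\label{low}
v\ge1,\qquad \rho\ge u-u(0).
\end{equation}

\begin{lemma}\label{barrier}
The product $uv$ satisfies
\begin{equation}\label{key}
L(uv)=(\rho+c)\Big(1-\frac\rho2\Big)+\frac2n\,\rho .
\end{equation}
\end{lemma}

\begin{proof}
Since $u^{ij}u_{ij}=n$, $L\phi=0$ and $v_j=x_ku_{jk}$, we have
\begin{equation}\label{two}
Lv=Lu=1-\frac\rho2,\qquad u^{ij}u_iv_j=x_iu_i=\rho .
\end{equation}
Insert these in $L(uv)=uLv+vLu+\frac2nu^{ij}u_iv_j$ and use $u+v=\rho+c$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
We apply Lemma \ref{mp} with $W=uv$. By Lemma \ref{proper} and \eqref{low},
$\rho\to+\infty$ as $|x|\to\infty$. The right side of \eqref{key} is negative
for large $\rho$, so (i) holds. Given $\epsilon>0$, we have
$2\epsilon u\ge1$ for large $|x|$, and then, since $v>0$,
\[
2(\phi-\epsilon uv)=(1-2\epsilon u)v-u-c\le-u-c\to-\infty .
\]
So (ii) holds, and $u$ has the form \eqref{quad} with $A=D^2u(0)>0$.
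Equation \eqref{MA} at $x=0$ gives $\det A=e^{-nu(0)}$. \qed

\begin{rem}\rm
The decay estimates \cite[Theorem 1.3]{HW} were not needed above. We note that
they follow by scaling from the derivative bounds on which their original
proof already relies. Let $U$ solve \eqref{flow} for $t\ge0$, with
$0<\lambda I\le D^2U\le\Lambda I$. By \cite[Theorem 1.2]{H},
$\sup_x|D^lU(x,1)|^2\le C(n,l,\lambda,\Lambda)$ for each $l\ge3$. For $T>0$, the
function $T^{-1}U(\sqrt T\,x,Tt)$ is a solution with the same Hessian bounds.
Hence $\sup_x|D^lU(x,T)|^2\le C\,T^{2-l}$.
\end{rem}

\section{Self-shrinking solutions in Euclidean space}

Equation \eqref{SL} is the case of \eqref{gen} in which $F(S)$ is the
continuous branch of $\operatorname{Im}\ln\det(I+\sqrt{-1}\,S)$ with $F(0)=0$.
This function is smooth on all symmetric matrices, and
\[
[a^{ij}]=\operatorname{Re}\,(I+\sqrt{-1}\,D^2u)^{-1}
=\big(I+(D^2u)^2\big)^{-1}.
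\]
In particular $0<[a^{ij}]\le I$.

\medskip
\noindent{\bf Proof of Theorem \ref{euc}:}
Take $W=|x|^2$. Then $LW=2a^{ii}-|x|^2\le2n-|x|^2$, and $|\phi|<n\pi/2$ by
\eqref{SL}. So both conditions of Lemma \ref{mp} hold. \qed

\end{document}
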